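\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\title{The complexity of graphs without continuous colorings\\ on compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\emb}{\preceq^i_c}
\newcommand{\eqv}{\equiv^i_c}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\pfof}[1]{\noindent{\bf Proof of #1.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\eoc}{\hfill$\diamond$\medskip}

\begin{document}

\maketitle

\noindent{\bf Abstract.} We compare graphs on zero-dimensional metrizable compact spaces using injective continuous homomorphisms. De Rancourt, Lecomte and Zelen\'y found antichain bases of size continuum for the closed graphs with no continuous $\kappa$-coloring ($2\leq\kappa<\aleph_0$), and for the graphs induced by a homeomorphism with no continuous 2-coloring. We compute the Borel cardinality of these bases: it is that of the isomorphism of countable graphs. No such basis is analytic, even for countable spaces. We then answer a question of these authors by showing that the quasi-order is complete among analytic quasi-orders, for closed graphs, for countable graphs, and for graphs induced by a homeomorphism. For countable spaces, completeness appears exactly at Cantor-Bendixson rank two for closed graphs, and at rank three for homeomorphisms.\medskip

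\noindent{\it 2020 Mathematics Subject Classification.} Primary: 03E15, Secondary: 54H05, 37B05, 37B10

\noindent{\it Keywords and phrases.} antichain, basis, Borel reducibility, Cantor-Bendixson rank, complete analytic quasi-order, continuous coloring, critical graph, subshift

\section{Introduction}

This article deals with the classes of graphs studied by Lecomte in [L], and by de Rancourt, Lecomte and Zelen\'y in [dR-L-Z], whose notation we keep. A {\bf graph} on a set $X$ is a symmetric irreflexive relation $G$ on $X$. A $\kappa$-{\bf coloring} of $(X,G)$ is a map from $X$ into the discrete countable cardinal $\kappa$ which separates the two ends of each edge. The {\bf continuous chromatic number} is the least $\kappa$ for which there is a continuous $\kappa$-coloring, and is $\infty$ if there is none. We abbreviate ``metrizable compact'' by {\bf MC}, and add {\bf 0D} for ``zero-dimensional''. We set
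$$(X,G)\emb (Y,H)\Leftrightarrow\exists h:X\rightarrow Y\mbox{ injective continuous with }(h\times h)[G]\subseteq H,$$
and denote by $\eqv$ the associated equivalence relation. If moreover $h$ is a homeomorphism onto $Y$ and $(h\times h)[G]=H$, then the graphs are {\bf isomorphic}. A {\bf basis} for a class is a subclass having an element below each element of the class. An {\bf antichain} consists of pairwise incomparable elements.

A homeomorphism $f$ of $X$ {\bf induces} the graph $G_f$ which joins $x$ to $f(x)$ whenever these points are distinct. A {\bf subshift} is a closed subset of $A^\Z$, with $A$ finite, which is invariant under the shift $\sigma$; invariance always means $f[Y]=Y$. Among the graphs on a 0DMC space having no continuous $\kappa$-coloring, we consider\smallskip

- the class $\mathcal{C}_\kappa$ of closed graphs,

- the class $\mathcal{H}_\kappa$ of graphs induced by a homeomorphism,

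- the class $\mathcal{S}_\kappa$ of graphs induced by the shift of a subshift.\smallskip

\noindent We write $X'$ for the set of limit points of $X$. The {\bf rank} of a countable MC space is the least ordinal $\xi$ such that its $\xi$th Cantor-Bendixson derivative is empty.\medskip

\noindent $\bullet$ Theorems 1.1, 1.2 and 1.5 in [dR-L-Z] show that these classes have a basis made of minimal elements. Choosing one minimal element in each $\eqv$-class then gives an antichain basis. It has size $2^{\aleph_0}$ for $\mathcal{C}_\kappa$ ($2\leq\kappa<\aleph_0$), $\mathcal{H}_2$ and $\mathcal{S}_\kappa$ ($2\leq\kappa\leq\aleph_0$), and is a singleton in the other nonempty cases. Cardinality does not tell us how hard it is to classify the minimal elements, nor whether the choice can be made explicitly. We settle these two points with Borel reducibility.

As in [dR-L-Z], a closed graph is {\bf coded} by a pair $(K,G)\in\mathcal{K}(2^\omega)\times\mathcal{K}(2^\omega\times 2^\omega)$. A graph induced by a homeomorphism is coded by a pair $(K,f)$, where $f$ is a homeomorphism of $2^\omega$ and $K$ is compact and $f$-invariant. A subshift is its own code. The relation $\emb$ is analytic in the codes. For binary relations $Q,R$ on standard Borel spaces, $Q$ is {\bf Borel reducible} to $R$ if $Q=(\varphi\times\varphi)^{-1}(R)$ for some Borel map $\varphi$. The position of an equivalence relation in this order is the {\bf Borel cardinality} of its quotient. We will meet the relation $\mathbb{E}_0$ of eventual equality on $2^\omega$, and the isomorphism relation $\cong$ between graphs on $\omega$. Isomorphism in any class of countable structures is Borel reducible to $\cong$ (see [G]).

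\begin{defi} A closed graph $(X,G)$ on a 0DMC space is $\kappa$-{\bf critical} if it has no continuous $\kappa$-coloring, while every proper closed subgraph has one. Here a {\bf closed subgraph} is a graph $(Y,H)$ with $Y\subseteq X$ and $H\subseteq G$ closed.\end{defi}

Let $\mathbb{X}_1$ be a convergent sequence with its limit, and $f_1$ be an involution of $\mathbb{X}_1$ whose only fixed point is the limit.

\begin{thm}\label{mainbasis} Let $\mathcal{A}$ be $\mathcal{C}_\kappa$ with $2\leq\kappa<\aleph_0$, or $\mathcal{H}_2$.\smallskip

\noindent (a) The minimal elements of $\mathcal{C}_\kappa$ are the $\kappa$-critical graphs. Those of $\mathcal{H}_2$ are its 2-critical elements and its elements $\eqv$-equivalent to $(\mathbb{X}_1,G_{f_1})$. The codes of minimal elements of $\mathcal{A}$ form a Borel set, and there is a Borel map sending each code of an element of $\mathcal{A}$ to a code of a minimal element below it.\smallskip

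\noindent (b) The restriction of $\eqv$ to the codes of minimal elements of $\mathcal{A}$ is Borel bireducible with $\cong$. When $\kappa=2$, the reduction of $\cong$ can take its values among the graphs induced by a homeomorphism of $2^\omega$.\end{thm}

So the antichain bases of $\mathcal{C}_\kappa$ and $\mathcal{H}_2$ have the Borel cardinality of the set of isomorphism types of countable graphs. In particular, equivalence of minimal elements is not Borel.

Theorems 1.4 and 1.6 in [dR-L-Z] give concrete countable antichain bases for the elements of $\mathcal{H}_2$ and $\mathcal{S}_2$ on a countable space of rank at most two. The next result shows that there is no concrete antichain basis at the following rank, and that some choice is really needed.

\begin{thm}\label{mainchoice} Assume that one of the following holds:\smallskip

(1) $2\leq\kappa<\aleph_0$, and $\mathcal{A}\subseteq\mathcal{C}_\kappa$ contains the elements of $\mathcal{C}_\kappa$ on a countable space of rank two,\smallskip

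(2) $\mathcal{A}\subseteq\mathcal{H}_2$ contains the elements of $\mathcal{H}_2$ on a countable space of rank three, or those on $2^\omega$,\smallskip

(3) $2\leq\kappa\leq\aleph_0$, and $\mathcal{A}\subseteq\mathcal{S}_\kappa$ contains the elements of $\mathcal{S}_\kappa$ on a countable subshift of rank three.\smallskip

\noindent Then $\mathbb{E}_0$ is Borel reducible to $\eqv$ by a map whose values code minimal elements of $\mathcal{A}$. No analytic set of pairwise incomparable codes is a basis for $\mathcal{A}$.\end{thm}

\noindent $\bullet$ We now leave the minimal elements and consider whole classes. Fix a countable dense subset $D$ of $2^\omega$. Among the graphs on $2^\omega$ with no continuous $\kappa$-coloring, [dR-L-Z] considers three Polish spaces:\smallskip

- the space $\mathfrak{C}_\kappa$ of closed graphs ($\kappa<\aleph_0$),

- the space $\mathfrak{H}_\kappa$ of homeomorphisms inducing such a graph ($\kappa\leq 3$),

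- the space $\mathfrak{D}_\kappa$ of graphs contained in $D^2$ ($\kappa\leq\aleph_0$).\smallskip

\noindent The restrictions of $\eqv$ to these spaces are denoted by $E^\mathfrak{C}_\kappa$, $E^\mathfrak{H}_\kappa$ and $E^\mathfrak{D}_\kappa$. Theorem 1.7 in [dR-L-Z] reduces to them the relation $FCO$ of flip-conjugacy of minimal homeomorphisms of $2^\omega$. They are therefore analytic complete as sets, since $FCO$ is, by [De-GR-Ka-Kun-Kw]. The latter article also gets completeness as a set for closed graphs with continuous chromatic number two. The question closing [dR-L-Z] asks where these relations stand among analytic equivalence relations, in particular when $\kappa=0$.

An analytic quasi-order is {\bf complete} if every analytic quasi-order is Borel reducible to it, and similarly for equivalence relations. The equivalence relation associated with a complete quasi-order is complete.

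\begin{thm}\label{maincomplete} The restrictions of $\emb$ to $\mathfrak{C}_\kappa$, $\mathfrak{H}_\kappa$ and $\mathfrak{D}_\kappa$ are complete analytic quasi-orders. In particular, $E^\mathfrak{C}_\kappa$, $E^\mathfrak{H}_\kappa$ and $E^\mathfrak{D}_\kappa$ are complete analytic equivalence relations.\end{thm}

This answers the question. It also applies to the other relations of Theorem 6.1 in [dR-L-Z], in which the vertex set varies among the compact subsets of $2^\omega$. By [K-Lo], a complete analytic equivalence relation is not Borel reducible to an orbit equivalence relation of a Polish group. So our relations are strictly above $FCO$ and $\cong$. We can also prescribe the chromatic number and find the least possible rank.

\begin{thm}\label{mainrank} (a) Let $2\leq k<\aleph_0$. Then $\emb$ is complete on the closed graphs with continuous chromatic number $k$ on a countable MC space of rank two, and also on those on $2^\omega$.\smallskip

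\noindent (b) Let $k\in\{2,3,\infty\}$. Then $\emb$ is complete on the graphs with continuous chromatic number $k$ induced by a homeomorphism of a countable MC space of rank three, and also on those induced by a homeomorphism of $2^\omega$. The same holds for equivariant continuous embeddability of these homeomorphisms.\smallskip

\noindent (c) These ranks are optimal: $\emb$ is Borel on the finite graphs, and on the graphs induced by a homeomorphism of a countable MC space of rank at most two.\end{thm}

\noindent $\bullet$ Let us indicate what is borrowed. Critical graphs and their cones go back to Dirac in the finite case (see [Di]). The compactness argument in Lemma \ref{crit} comes from [dR-L-Z], and the examples of Section 4.2 are variants of examples in [L] and [dR-L-Z]. Stone duality is used as in [Ca-G]. Coding a linear order by the gaps of a compact set of reals is classical (see [Hj]). Completeness is derived from the two complete quasi-orders of Louveau and Rosendal recalled in Section 5.

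Three other results are close to ours, although we do not use them. In [L], inclusion on $\mathcal{P}(\omega)$ is embedded into $\emb$ for homeomorphisms of countable MC spaces. In [C-P-V], completeness is obtained for another notion of embeddability, between continuous functions on compact spaces. Finally, [Da-Den-S-W-Y] shows that conjugacy of Cantor minimal systems is Borel bireducible with $\cong$. A version of that theorem for flip-conjugacy of systems without continuous 2-coloring would give another proof of the lower bound in Theorem \ref{mainbasis} (b) for $\kappa=2$. Our examples are elementary, and have periodic points.

\section{Orbits and codes}

We denote by $F_f$ the set of fixed points of $f$. The next lemma gathers Lemma 3.2, Proposition 2.1 and Corollary 2.3 in [dR-L-Z].

\begin{lem}\label{orb} (de Rancourt, Lecomte, Zelen\'y) Let $f,g$ be homeomorphisms of 0DMC spaces $X,Y$.\smallskip

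\noindent (a) Let $O$ be an $f$-orbit with at least three points, and $h$ be an injective homomorphism from $(O,G_f\cap O^2)$ into $(Y,G_g)$. Then $h[O]$ is a $g$-orbit, and there is $\theta\in\{-1,1\}$ with $h\circ f=g^\theta\circ h$ on $O$.\smallskip

\noindent (b) If $F_f$ is not open, then $(X,G_f)$ has no continuous $\aleph_0$-coloring and $(\mathbb{X}_1,G_{f_1})\emb(X,G_f)$.\end{lem}

If $F_f$ is open, then $G_f$ is closed. By compactness, a closed graph on a 0DMC space has a continuous coloring with finitely many colors. A continuous map from a closed subset of a 0DMC space into a nonempty finite set extends continuously to the whole space. So, for $1\leq\kappa<\aleph_0$, the existence of a continuous $\kappa$-coloring depends only on the edges, and not on the closed vertex set containing them. In this case we will say that the graph is $\kappa$-{\bf colorable}.\medskip

\noindent{\bf Notation.} We set $P:=\{2^{i+1}\mid i\in\omega\}$. This set consists of even numbers, and its gaps tend to infinity. Thus, for $\theta\in\{-1,1\}$ and $k\in\Z$,
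$$\mbox{if }\theta n+k\in P\mbox{ for infinitely many }n\in P\mbox{, then }\theta=1\mbox{ and }k=0.\eqno(*)$$
``Almost all'' will mean ``all but finitely many''.\medskip

The following routine fact allows us to build our examples in any convenient space.

\begin{lem}\label{code} Let $E$ be a MC space, and $z\mapsto X_z\in\mathcal{K}(E)$ be a Borel family of nonempty 0D sets. Assume that $X_z$ carries a closed graph $G_z$ (resp., a homeomorphism $f_z$), and that $G_z$ (resp., $\mathrm{Graph}(f_z)$) is a Borel function of $z$ in $\mathcal{K}(E^2)$. Then there is a Borel map sending $z$ to the code of an isomorphic graph (resp., a conjugate homeomorphism). If the $X_z$'s are perfect, then the vertex set can be $2^\omega$.\end{lem}

\pf Let $(U_n)$ be a basis of $E$ closed under finite unions. The clopen subsets of $X_z$ are the sets $X_z\cap U_n$ for which $X_z$ misses the boundary of $U_n$. This gives an enumeration $(A^z_n)_n$ of them which is Borel in $z$. The map $e_z:=(1_{A^z_n})_n$ embeds $X_z$ into $2^\omega$. If $X_z$ is perfect, we take instead the homeomorphism $e_z$ onto $2^\omega$ obtained by repeatedly cutting each piece in two with the first $A^z_n$ that cuts it.

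We transport $G_z$ by $e_z$, as well as $f_z$ in the perfect case. In general, $x\mapsto\big(e_z(f_z^k(x))\big)_{k\in\Z}$ conjugates $f_z$ to a restriction of the shift of the Cantor space $(2^\omega)^\Z$. In each case, the fact that one of the resulting compact sets meets a given clopen set is a Borel condition on $z$.\eop

\section{Basis made of critical graphs}

In this section, $2\leq\kappa<\aleph_0$.

\begin{lem}\label{crit} (a) The codes of $\kappa$-critical graphs form a $G_\delta$ subset of the set of codes of elements of $\mathcal{C}_\kappa$. There is a Borel map sending each code of an element of $\mathcal{C}_\kappa$ to a $\kappa$-critical closed subgraph.\smallskip

\noindent (b) Any witness for $(Y,H)\emb(X,G)$, where $(Y,H)\in\mathcal{C}_\kappa$ and $(X,G)$ is $\kappa$-critical, is an isomorphism. The minimal elements of $\mathcal{C}_\kappa$ are the $\kappa$-critical graphs.\end{lem}

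\pf (a) A continuous map $c:2^\omega\rightarrow\kappa$ colors $G$ exactly when $G$ is contained in the clopen set $\{(x,y)\mid c(x)\neq c(y)\}$. So $\kappa$-colorability is an open condition on $G$.

Let $(W_n)$ enumerate the symmetric clopen subsets of $2^\omega\times 2^\omega$. If $H\subsetneq G$ are closed graphs, then some $W_n$ meets $G$ and misses $H$. Thus $(K,G)\in\mathcal{C}_\kappa$ is critical if and only if $K=\proj[G]$ and, for each $n$, either $G\cap W_n=\emptyset$ or $G\setminus W_n$ is $\kappa$-colorable. This is a $G_\delta$ condition.

Given $(K,G)\in\mathcal{C}_\kappa$, set $G_0:=G$. Set $G_{n+1}:=G_n\setminus W_n$ if this graph is not $\kappa$-colorable, and $G_{n+1}:=G_n$ otherwise. The intersection $G_\infty$ of these graphs is their limit in the Vietoris topology. So it is a Borel function of $G$, and is not $\kappa$-colorable. If $W_n$ meets $G_\infty$, then $W_n$ was not removed at step $n$, so that $G_\infty\setminus W_n\subseteq G_n\setminus W_n$ is $\kappa$-colorable. Hence $(\proj[G_\infty],G_\infty)$ is critical.\medskip

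\noindent (b) The image of $(Y,H)$ is a closed subgraph of $(X,G)$ isomorphic to $(Y,H)$. It is not $\kappa$-colorable, so it is $(X,G)$. In particular, critical graphs are minimal. Conversely, a minimal element is below its critical subgraph, and thus isomorphic to it.\eop

The {\bf cone} over $(X,G)$ is obtained by adding an isolated point $v$ to $X$, and joining it to every point of $X$. Cones will reduce our constructions to the case $\kappa=2$.

\begin{lem}\label{cone} The cone over a $\kappa$-critical graph is $(\kappa+1)$-critical.\end{lem}

\pf The cone is not $(\kappa+1)$-colorable, since the color of $v$ cannot be used on $X$. A proper closed subgraph $H$ omits an edge. If this edge is in $G$, we color $H\cap X^2$ with $\kappa$ colors and give a new color to $v$. Otherwise there is a nonempty clopen set $U\subseteq X$ none of whose points is $H$-related to $v$. We may shrink $U$ to get $G\cap U^2=\emptyset$. We then color $X\setminus U$ with $\kappa$ colors, and give a new color to $U\cup\{v\}$.\eop

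For homeomorphisms, the key point is that critical subgraphs are automatically invariant.

\begin{lem}\label{inv} Let $f$ be a fixed point free homeomorphism of a 0DMC space $X$, and $H\subseteq G_f$ be a closed graph. Consider the closed invariant set
$$Z:=\{x\in X\mid\forall n\in\Z~~\big(f^n(x),f^{n+1}(x)\big)\in H\}.$$
If $G_f\cap Z^2$ is 2-colorable, then so is $H$.\end{lem}

\pf We work with continuous maps $u:X\rightarrow\Z/2\Z$, and set $\partial u:=u\circ f+u$. If $A$ is clopen, then $\partial 1_{f[A]}=1_A+1_{f[A]}$. So $1_A+1_{f^n[A]}$ is in the range of $\partial$ for each $n\in\Z$.

Let $c_0$ be a continuous extension to $X$ of a coloring of $G_f\cap Z^2$. Then $\partial c_0=1+1_B$ for some clopen set $B$ disjoint from $Z$. The set $U:=\{x\mid (x,f(x))\notin H\}$ is open, and $X\setminus Z=\bigcup_{n\in\Z}f^{-n}[U]$. By compactness, there are a finite clopen partition $(B_i)$ of $B$ and integers $n_i$ with $f^{n_i}[B_i]\subseteq U$. Choose $d$ continuous with $\partial d=\sum_i(1_{B_i}+1_{f^{n_i}[B_i]})$. Then
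$$\partial(c_0+d)=1+\sum_i1_{f^{n_i}[B_i]}$$
is equal to $1$ outside $U$. This means that $c_0+d$ colors $H$.\eop

\begin{cor}\label{corinv} Let $f$ be a fixed point free homeomorphism of a 0DMC space $X$.\smallskip

\noindent (a) If $(Y,H)$ is a 2-critical closed subgraph of $(X,G_f)$, then $Y$ is invariant and $H=G_f\cap Y^2$.\smallskip

\noindent (b) If $G_f$ is not 2-colorable but its restriction to each proper closed invariant set is, then $(X,G_f)$ is 2-critical.\end{cor}

\pf In (a), $(Z,G_f\cap Z^2)$ is a closed subgraph of $(Y,H)$ which is not 2-colorable, so it is $(Y,H)$. In (b), a proper closed subgraph omits an edge, so the associated set $Z$ is not $X$.\eop

\pfof{Theorem \ref{mainbasis} (a)} Lemma \ref{crit} deals with $\mathcal{C}_\kappa$. For $\mathcal{H}_2$, we first describe the elements below $(\mathbb{X}_1,G_{f_1})$.\medskip

\noindent{\bf Claim.} {\it Let $(X,G_f)\in\mathcal{H}_2$. Then $(X,G_f)\emb(\mathbb{X}_1,G_{f_1})$ if and only if $f^2$ is the identity, $X'$ is a singleton, and $X\setminus F_f$ is infinite. In this case the two graphs are equivalent.}\medskip

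Indeed, assume that $(X,G_f)\emb(\mathbb{X}_1,G_{f_1})$. The degrees are at most one, so $f^2$ is the identity, and $X$ has at most one limit point. A finite set of disjoint edges is 2-colorable, so $X\setminus F_f$ is infinite. Conversely, assume the three conditions. We get a witness by sending the limit point to the limit point, and the other orbits injectively into distinct two-point orbits. The limit point of $X$ is fixed and not interior to $F_f$, so Lemma \ref{orb} (b) gives the reverse inequality.\eoc

Thus $(\mathbb{X}_1,G_{f_1})$ is minimal. Its class is Borel, because $K\mapsto K'$ is Borel.

Next, let $(X,G_f)\in\mathcal{H}_2$ be 2-critical. An element of $\mathcal{H}_2$ below it has a finite continuous coloring, so it is closed by Lemma \ref{orb} (b). By Lemma \ref{crit} (b), $(X,G_f)$ is minimal in $\mathcal{H}_2$.

Finally, let $(K,f)$ code an element of $\mathcal{H}_2$. The condition that $K\cap F_f$ is open in $K$ is Borel, since it says that this set is the trace on $K$ of a clopen subset of $2^\omega$. If it fails, we send $(K,f)$ to a fixed code of $(\mathbb{X}_1,G_{f_1})$. If it holds, we apply Lemma \ref{crit} (a) to the closed graph induced on $K\setminus F_f$, and get a critical subgraph $(Y,H)$. By Corollary \ref{corinv} (a), this subgraph is coded by $(Y,f)$, which is the value of our map.

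If the given element is minimal, then it is equivalent to $(\mathbb{X}_1,G_{f_1})$ in the first case, and isomorphic to $(Y,H)$ in the second. This yields the announced list of minimal elements, and shows that their codes form a Borel set.\eop

\section{The Borel cardinality of the bases}

\subsection{Graph isomorphism}

We will string copies of a fixed dynamical system along a circle. Let $C\subseteq[0,1]$ be the ternary Cantor set.

\begin{lem}\label{bead} There is a homeomorphism $g$ of $C$ fixing $0$ and $1$ such that the $g^2$-orbit of any other point is dense in $C$.\end{lem}

\pf We define words by $w_0:=2$ and $w_{n+1}:=w_n0^{n+1}w_n0^{n+2}w_n1^{n+1}w_n$. Let $B\subseteq 3^\Z$ be the subshift of sequences all of whose finite subwords occur in some $w_n$. It contains $0^\Z$ and $1^\Z$. All its other points contain the letter $2$, since $01$ and $10$ never occur. Such points exist, since $w_n$ occurs in $w_{n+1}$ with at least $|w_n|$ letters on each side.

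Let $x\in B$ contain the letter $2$. If $m\geq n$, then each occurrence of $2$ in $w_m$ lies in a copy of $w_n$. So $x$ contains all the $w_n$'s. The first and the third copies of $w_n$ in $w_{n+1}$ start at positions of different parities. Hence each word of $B$ occurs in $x$ at infinitely many positions of each parity. Thus the $\sigma^2$-orbit of $x$ is dense. As $x$ is not periodic, $B$ is also perfect. It remains to transport $\sigma$ by a homeomorphism from $B$ onto $C$ sending $0^\Z$ to $0$ and $1^\Z$ to $1$.\eop

\noindent{\bf Notation.} Let $K\subseteq[0,1]$ be infinite, closed and nowhere dense, with $0,1\in K$. Let $\hat K$ be the image of $K\cup(K+1)$ in the circle $\mathbb{T}:=\mathbb{R}/2\Z$. A {\bf gap} is a connected component $I$ of $\mathbb{T}\setminus\hat K$, and $\lambda_I:[0,1]\rightarrow\overline I$ is the orientation preserving affine bijection. We set
$$X_K:=\hat K\cup\bigcup_I\lambda_I[C],\qquad f_K(t):=t+1\mbox{ if }t\in\hat K,\qquad f_K\big(\lambda_I(s)\big):=\lambda_{I+1}\big(g(s)\big).$$
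The set $X_K$ is closed and nowhere dense in $\mathbb{T}$, and $\bigcup_I\lambda_I[C]$ is dense in it. So $X_K$ is homeomorphic to $2^\omega$.

We will repeatedly use the following observation. A map defined on $X_K$ or on $\mathbb{T}$ is continuous if it is continuous on $\hat K$ and on each closed gap, and the diameters of the images of the closed gaps tend to zero. In particular, $f_K$ is a homeomorphism. The points of $\hat K$ have period two, and the other points have infinite orbits.

\begin{lem}\label{neck} The graph $(X_K,G_{f_K})$ is 2-critical.\end{lem}

\pf Let $c$ be a continuous 2-coloring. Then $c\circ f_K^2=c$, and $f_K^2$ is a copy of $g^2$ on $\lambda_I[C]$. So $c$ is constant on each $\lambda_I[C]$. It therefore extends to a continuous map on $\mathbb{T}$ which is constant on each closed gap. As $\mathbb{T}$ is connected, $c$ is constant, which is absurd.

Now let $Z$ be a proper closed invariant subset of $X_K$. If $Z$ meets a gap $I$, then it contains $\lambda_I[C]$. By density, $Z$ misses some gap $I$, and thus also $I+1$. The complement of $I\cup(I+1)$ in $\mathbb{T}$ consists of two disjoint closed arcs, whose traces on $X_K$ are exchanged by $f_K$. This gives a continuous 2-coloring on $Z$, and we apply Corollary \ref{corinv} (b).\eop

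\begin{lem}\label{neckiso} (a) If an increasing homeomorphism of $[0,1]$ sends $K_0$ onto $K_1$, then $f_{K_0}$ and $f_{K_1}$ are conjugate.\smallskip

\noindent (b) If $(X_{K_0},G_{f_{K_0}})$ and $(X_{K_1},G_{f_{K_1}})$ are isomorphic, then some homeomorphism of $\mathbb{R}/\Z$ sends $K_0$ onto $K_1$ (both taken modulo $1$).\end{lem}

\pf (a) We may assume that the homeomorphism is affine on each gap. We extend it to $\mathbb{T}$ so that it commutes with $t\mapsto t+1$, and get the desired conjugacy.\medskip

\noindent (b) Let $h$ be an isomorphism. The vertices of degree one are the points of $\hat K_\varepsilon$, and the neighbor of such a point $t$ is $t+1$. So $h$ induces a homeomorphism $\varphi$ from $K_0$ onto $K_1$, modulo $1$.

The closures of the infinite connected components of the graphs are the sets $\lambda_I[C]\cup\lambda_{I+1}[C]$. The vertices of degree one in such a set are the endpoints of $I$ and $I+1$. Hence there is a bijection between the gaps of $K_0$ and those of $K_1$ in $\mathbb{R}/\Z$, such that $\varphi$ sends the endpoints of each gap to those of the corresponding gap. We extend $\varphi$ affinely on each gap. The extension is a bijection of $\mathbb{R}/\Z$, and it is continuous since the lengths of the gaps of $K_1$ tend to zero.\eop

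\pfof{Theorem \ref{mainbasis} (b)} By Lemma \ref{crit} (b), two critical graphs are equivalent exactly when they are isomorphic.

For the upper bound, we associate to a closed graph $(K,G)$ the Boolean algebra of clopen subsets of $K$, with the relation $\{(U,V)\mid G\cap(U\times V)\neq\emptyset\}$. This countable structure is obtained in a Borel way. As $G$ is closed, $(x,y)\in G$ exactly when all pairs of clopen neighborhoods of $x,y$ are related. By Stone duality, two closed graphs are isomorphic if and only if their structures are. In $\mathcal{H}_2$ there is one more Borel class, that of $(\mathbb{X}_1,G_{f_1})$, which we send to a fixed structure which is not a Boolean algebra.\medskip

For the lower bound, we use the theorem of Friedman and Stanley that $\cong$ is Borel reducible to the isomorphism of linear orders on $\omega$ (see [F-S]). Given such an order $L$, we form
$$\Lambda_L:=3+\mathbb{Q}+4+\sum_{l\in L}(\mathbb{Q}+2+\mathbb{Q}),$$
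which we present on $\omega$ in a Borel way. We set
$$a_n:=\sum_{m<_{\Lambda_L}n}2^{-m-1},\qquad K_L:=[0,1]\setminus\bigcup_{n\in\omega}(a_n,a_n+2^{-n-1}).$$
The removed intervals are disjoint, are ordered like $\Lambda_L$, and have total length one. So $K_L$ is nowhere dense. The graph of the map $f_{K_L}$ is the closure of a sequence of points which are Borel functions of $L$, so Lemma \ref{code} applies. It turns $f_{K_L}$ into a homeomorphism of $2^\omega$, whose induced graph is minimal in $\mathcal{C}_2$ and in $\mathcal{H}_2$ by Lemma \ref{neck}.

If $L_0$ and $L_1$ are isomorphic, then there is an increasing bijection between the dense sets $[0,1]\setminus K_{L_0}$ and $[0,1]\setminus K_{L_1}$ which is affine on each gap. It extends to a homeomorphism of $[0,1]$, and Lemma \ref{neckiso} (a) shows that the graphs are isomorphic.

Conversely, assume that the graphs are isomorphic, and let $\varphi$ be given by Lemma \ref{neckiso} (b). Call {\bf block} a maximal chain of gaps in $\mathbb{R}/\Z$ in which consecutive gaps share an endpoint. For $K_L$ there is one block with three gaps, one with four gaps, and a family of blocks with two gaps ordered like $L$. The other blocks have one gap. Removing the closed arcs spanned by the blocks of size three and four leaves two open arcs. One of them, $J_L$, contains all the blocks of size two, and starts at the block of size four. As $\varphi$ preserves blocks and their sizes, it is increasing from $J_{L_0}$ onto $J_{L_1}$. It thus induces an isomorphism from $L_0$ onto $L_1$.

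If $\kappa\geq 3$, we apply the cone construction $\kappa-2$ times, and get $\kappa$-critical graphs by Lemma \ref{cone}. The added vertices are those of infinite degree. So two such graphs are isomorphic exactly when the original ones are.\eop

\subsection{Countable spaces}

We start with closed graphs. For $\alpha\in 2^\omega$, define $\beta_\alpha\in 2^\omega$ by $\beta_\alpha(3n):=0$, $\beta_\alpha(3n+1):=1$ and $\beta_\alpha(3n+2):=\alpha(n)$. In the space $(\omega+1)\times 3$, we set
$$u:=(\omega,2),\quad v_\varepsilon:=(\omega,\varepsilon)\ (\varepsilon\in 2),\quad x_{2n}:=(n,2),\quad x_{2n+1}:=\big(n,\beta_\alpha(n)\big).$$
These points form a compact set $Y_\alpha$ of rank two. The edges of the graph $H_\alpha$ are $uv_0$, $uv_1$, and those of the ray $u,x_0,x_1,\ldots$ The edges of the ray accumulate exactly at $uv_0$ and $uv_1$, so $H_\alpha$ is closed.

\begin{lem}\label{ray} The graph $(Y_\alpha,H_\alpha)$ is 2-critical. Two such graphs are isomorphic if and only if their parameters are $\mathbb{E}_0$-equivalent.\end{lem}

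\pf A 2-coloring $c$ satisfies $c(x_{2n})=c(x_0)\neq c(u)$, so it is not continuous at $u$. A proper closed subgraph omits an edge of the ray, since these edges are dense in $H_\alpha$. We color $u$ with $0$ and the $v_\varepsilon$'s with $1$. We color $x_n$ with the parity of $n$ if it comes after the missing edge, and with the parity of $n+1$ otherwise. This is a continuous coloring of the subgraph.

There are just two abstract isomorphisms from $H_\alpha$ onto $H_{\alpha'}$. They respect $u$ and the indices of the $x_n$'s, and either fix or exchange $v_0,v_1$. The first one is continuous exactly when $\beta_\alpha$ and $\beta_{\alpha'}$ agree almost everywhere. The second one would require them to disagree almost everywhere, which never happens.\eop

We now turn to subshifts of $4^\Z$. Let $y_0(n)$ be the parity of $n$. Let $y_1$ agree with $y_0$, except that $y_1(0):=2$. For $A\subseteq P$ infinite and $j\in 2$, we set
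$$z^j_A(n):=\left\{\begin{array}{ll}2&\mbox{if }n\in A,\\ y_0(n)&\mbox{if }n\geq 0\mbox{ and }n\notin A,\\ y_0(n+1)&\mbox{if }n<0\mbox{ and }j=0,\\ 3&\mbox{if }n<0\mbox{ and }j=1.\end{array}\right.$$
Let $R^0:=\Orb(y_0)\cup\Orb(y_1)$ and $R^1:=R^0\cup\{3^\Z\}$. The closure of $\Orb(z^j_A)$ is
$$\Sigma^j_A:=R^j\cup\Orb(z^j_A).$$
The point $z^j_A$ is isolated, since it is recognized by its values at $-1$ and $0$. So the successive derivatives of $\Sigma^j_A$ are $R^j$, $\Orb(y_0)$ and $\emptyset$, and the rank is three. Testing whether $y(0)=1$ gives a continuous 2-coloring on $R^j$.

\begin{lem}\label{shift} (a) $(\Sigma^0_A,G_\sigma)$ is 2-critical.\smallskip

\noindent (b) $(\Sigma^1_A,G_\sigma)$ is a minimal element of $\mathcal{S}_\kappa$ if $2\leq\kappa\leq\aleph_0$.\smallskip

\noindent (c) $(\Sigma^j_A,G_\sigma)\eqv(\Sigma^j_B,G_\sigma)$ if and only if $A\Delta B$ is finite.\end{lem}

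\pf (a) A 2-coloring is constant on $\{\sigma^{2n}(z^0_A)\mid n\in\Z\}$. The closure of this set contains the adjacent points $y_0$ and $\sigma(y_0)$, so the coloring is not continuous. Proper closed invariant sets are contained in $R^0$, and we apply Corollary \ref{corinv} (b).\medskip

\noindent (b) The only fixed point $3^\Z$ is not isolated, so the graph is in $\mathcal{S}_\kappa$ by Lemma \ref{orb} (b). Minimality follows from the next claim, whose proof follows Section 5 in [dR-L-Z].\medskip

\noindent{\bf Claim.} {\it If $(\Sigma,G_\sigma)\in\mathcal{S}_2$ and $h$ witnesses $(\Sigma,G_\sigma)\emb(\Sigma^j_A,G_\sigma)$, then $h$ is a homeomorphism onto $\Sigma^j_A$, and $h\circ\sigma=\sigma^\theta\circ h$ for some $\theta\in\{-1,1\}$.}\medskip

Indeed, $W:=h^{-1}\big(\Orb(z^j_A)\big)$ is invariant and made of isolated points. Suppose that its orbits have at most two points. Then $W$ is finite, since the alphabet is. So $W$ is clopen and 2-colorable. As $h[\Sigma\setminus W]\subseteq R^j$, the whole of $\Sigma$ is 2-colorable, which is absurd. By Lemma \ref{orb} (a), some orbit $O$ is therefore sent onto the dense set $\Orb(z^j_A)$, with $h\circ\sigma=\sigma^\theta\circ h$ on $O$. By compactness, $h$ is onto and is a homeomorphism. So $O$ is dense, and the equality holds everywhere.\eoc

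\noindent (c) If $A\Delta B$ is finite, then the distance between $\sigma^n(z^j_A)$ and $\sigma^n(z^j_B)$ tends to zero as $|n|\rightarrow\infty$. Sending the first point to the second, and fixing $R^j$, defines a conjugacy.

Conversely, let $h:\Sigma^j_A\rightarrow\Sigma^j_B$ be a witness, and $\theta$ be given by the claim. As $h$ preserves isolated points and infinite orbits, there are $k,l\in\Z$ with $h(z^j_A)=\sigma^k(z^j_B)$ and $h(y_1)=\sigma^l(y_1)$. When $n$ tends to infinity in $A$, $\sigma^n(z^j_A)$ tends to $y_1$, so $\sigma^{\theta n+k-l}(z^j_B)$ tends to $y_1$. Thus $\theta n+k-l\in B$ for almost all $n\in A$. By $(*)$, $\theta=1$ and $k=l$, so $A\setminus B$ is finite. By symmetry, so is $B\setminus A$.\eop

\pfof{Theorem \ref{mainchoice}} In case (1), we apply the cone construction $\kappa-2$ times to the graphs of Lemma \ref{ray}. The rank is still two, and the added vertices are again those of infinite degree. In cases (2) and (3), we use $\Sigma^0_A$ and $\Sigma^1_A$ respectively, with
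$$A:=\{2^{2i+1}\mid i\in\omega\}\cup\{2^{2i+2}\mid\alpha(i)=1\}.$$
For homeomorphisms of $2^\omega$, we use Theorem \ref{mainbasis} (b) and the fact that $\mathbb{E}_0$ is Borel reducible to $\cong$. In each case we get a Borel map $\alpha\mapsto z_\alpha$ reducing $\mathbb{E}_0$ to $\eqv$, whose values code minimal elements of $\mathcal{A}$.

Assume that $\mathcal{B}$ is an analytic set of pairwise incomparable codes forming a basis for $\mathcal{A}$. Any element of $\mathcal{B}$ below $z_\alpha$ is equivalent to $z_\alpha$, so there is exactly one such element $b(\alpha)$. The map $b$ has an analytic graph, and is therefore Borel. Its fibers are the $\mathbb{E}_0$-classes, which are countable. But an $\mathbb{E}_0$-invariant Borel map into a standard Borel space is constant on a comeager set, a contradiction.\eop

\section{Some complete analytic quasi-orders}

A tree on $2\times\omega$ is a set of pairs $(u,s)\in 2^{<\omega}\times\omega^{<\omega}$ with $|u|=|s|$ which is closed under restriction. A map $\varphi:\omega^{<\omega}\rightarrow\omega^{<\omega}$ is {\bf Lipschitz} if it preserves length and extension. For such trees $S,T$, one sets
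$$S\leq_{\max}T\Leftrightarrow\exists\varphi\mbox{ Lipschitz }~\forall(u,s)\in S~~\big(u,\varphi(s)\big)\in T.$$
The next statement is contained in Theorems 2.5 and 3.1 in [Lo-R], where (a) is even proved for the so-called normal trees.

\begin{thm}\label{LR} (Louveau, Rosendal) The following analytic quasi-orders are complete:\smallskip

\noindent (a) $\leq_{\max}$,\smallskip

\noindent (b) embeddability between connected acyclic graphs on $\omega$.\end{thm}

\subsection{Homeomorphisms}

Our spaces of rank three will only record the children of a vertex up to a finite error. So we first repeat each child infinitely many times, which makes these errors harmless.\medskip

\noindent{\bf Notation.} A {\bf node} is a pair $(s,r)\in\omega^{<\omega}\times\omega^{<\omega}$ with $|s|=|r|$. A {\bf leaf} is a tuple $(s,r,u,n)$, where $(s,r)$ is a node, $u\in 2^{|s|}$ and $n\in\omega$. Let $V$ be the set of nodes and leaves, and $\Omega:=V\cup\{\star\}$ be the one-point compactification of the discrete space $V$. The {\bf parent} map $p:V\rightarrow\Omega$ is given by
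$$p(\emptyset,\emptyset):=\star,\qquad p(s^\frown k,r^\frown j):=(s,r),\qquad p(s,r,u,n):=(s,r).$$
If $p(v)=a$, then $v$ is a {\bf child} of $a$. The {\bf type} of a vertex is $\tau(s,r):=|s|$ or $\tau(s,r,u,n):=u$, and the types of nodes are regarded as distinct from those of leaves. A vertex never has the same type as its parent. For a tree $S$, let $V_S$ consist of all the nodes, and of the leaves $(s,r,u,n)$ with $(u,s)\in S$.

\begin{lem}\label{trees} The following are equivalent:\smallskip

(1) $S\leq_{\max}T$,\smallskip

(2) there is a type preserving injection $\pi:V_S\rightarrow V_T$ commuting with $p$ (where $\pi(\star):=\star$),\smallskip

(3) there is a type preserving map $\pi:V_S\rightarrow V_T$ such that, for each node $a$, $p\big(\pi(v)\big)=\pi(a)$ for almost all children $v$ of $a$ in $V_S$.\end{lem}

\pf Let $\varphi$ witness (1), and $\langle\cdot,\cdot\rangle:\omega^2\rightarrow\omega$ be a bijection. The formulas
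$$\pi(s,r):=\big(\varphi(s),(\langle s(i),r(i)\rangle)_{i<|s|}\big),\qquad\pi(s,r,u,n):=\big(\pi(s,r),u,n\big)$$
give (2). Clearly (2) implies (3).

Assume (3). We choose $r_s\in\omega^{|s|}$ by induction on $|s|$. Given $r_s$ and $k$, there is $j$ such that the parent of $\pi(s^\frown k,r_s{}^\frown j)$ is $\pi(s,r_s)$, and we set $r_{s^\frown k}:=r_s{}^\frown j$. Let $\varphi(s)$ be the first coordinate of the node $\pi(s,r_s)$. Then $\varphi$ is Lipschitz. If $(u,s)\in S$, then there is $n$ such that the parent of $\pi(s,r_s,u,n)$ is $\pi(s,r_s)$. This vertex is a leaf of type $u$ in $V_T$, so $\big(u,\varphi(s)\big)\in T$.\eop

\noindent{\bf Notation.} We fix pairwise disjoint infinite subsets $P_t$ of $P$, indexed by the types. For $v\in V$, we define $e_v,x_v\in\Omega^\Z$ by
$$e_v(n):=\left\{\begin{array}{ll}v&\mbox{if }n=0,\\ \star&\mbox{otherwise,}\end{array}\right.\qquad x_v(n):=\left\{\begin{array}{ll}p(v)&\mbox{if }n=0,\\ v&\mbox{if }n\in P_{\tau(v)},\\ \star&\mbox{otherwise.}\end{array}\right.$$
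We then set
$$X_S:=\{\star^\Z\}\cup\bigcup_{v\in V_S}\big(\Orb_\sigma(e_v)\cup\Orb_\sigma(x_v)\big).$$
All the points of $X_S$ except $\star^\Z$ have an infinite orbit. We will use two convergence properties:\smallskip

(i) $\sigma^n(x_a)$ tends to $e_a$ when $n$ tends to infinity in $P_{\tau(a)}$,\smallskip

(ii) if $a$ is a node, then each neighborhood of $e_a$ contains $x_v$ for almost all children $v$ of $a$.

\begin{lem}\label{rankthree} $X_S$ is a countable MC space of rank three.\end{lem}

\pf For $a\in V$, the set $\{y\in\Omega^\Z\mid y(0)=a\}$ is clopen. It misses $X_S$ if $a\notin V_S$. Otherwise its trace on $X_S$ consists of $e_a$, the points $\sigma^n(x_a)$ with $n\in P_{\tau(a)}$, and the points $x_v$ with $v\in V_S$ a child of $a$. By (i) and (ii), this trace is compact and its only limit point is $e_a$. The shifts of these clopen sets cover $\Omega^\Z\setminus\{\star^\Z\}$. Thus $X_S$ is closed, $X_S'=\{\star^\Z\}\cup\bigcup_{v\in V_S}\Orb_\sigma(e_v)$, and $X_S''=\{\star^\Z\}$.\eop

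The main lemma has two parameters, which will adjust the space and the chromatic number. Let $\iota$ be a continuous involution (possibly the identity) of a nonempty 0DMC space $M$. Let $(W,H)$ be a graph on a possibly empty 0DMC space, all of whose connected components are finite. We denote by $\Gamma_S$ the disjoint union of $(X_S\times M,G_{\sigma\times\iota})$ and $(W,H)$.

\begin{lem}\label{key} If $S\leq_{\max}T$, then there is a continuous injection from $X_S$ into $X_T$ commuting with $\sigma$, and thus $\Gamma_S\emb\Gamma_T$. Conversely, $\Gamma_S\emb\Gamma_T$ implies $S\leq_{\max}T$.\end{lem}

\pf Let $\pi$ be given by Lemma \ref{trees} (2). It is continuous on $V_S\cup\{\star\}$, since it is injective and fixes $\star$. Applying it to each coordinate gives a continuous injection which commutes with $\sigma$, sends $e_v$ to $e_{\pi(v)}$, and sends $x_v$ to $x_{\pi(v)}$. We use the identity on $M$ and on $W$.\medskip

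Conversely, let $h$ witness $\Gamma_S\emb\Gamma_T$, and fix $\mu\in M$. If $y\in X_S\setminus\{\star^\Z\}$, then the orbit of $(y,\mu)$ is infinite. So $h$ sends it into $X_T\times M$, and onto an infinite orbit by Lemma \ref{orb} (a). Let $\bar h(y)$ be the first coordinate of $h(y,\mu)$. Then $\bar h$ is a continuous map from $X_S\setminus\{\star^\Z\}$ into $X_T\setminus\{\star^\Z\}$. Moreover, for each $y$ there is $\theta\in\{-1,1\}$ such that
$$\bar h\big(\sigma^n(y)\big)=\sigma^{\theta n}\big(\bar h(y)\big)\mbox{ for each even }n.$$
For $v\in V_S$, we choose $k_v\in\Z$ with $\bar h(e_v)(k_v)\neq\star$, and we call this letter $\pi(v)\in V_T$.\medskip

\noindent{\bf Claim.} {\it The point $\bar h(x_v)$ is a shift of $x_{\pi(v)}$, and $\tau\big(\pi(v)\big)=\tau(v)$.}\medskip

Indeed, let $\theta$ be associated with $x_v$. The elements of $P$ are even and $\pi(v)$ is isolated in $\Omega$. So (i) implies that $\bar h(x_v)(\theta n+k_v)=\pi(v)$ for almost all $n\in P_{\tau(v)}$. The only points of $X_T$ in which a letter $w\in V$ occurs infinitely often are the shifts of $x_w$. Thus $\bar h(x_v)=\sigma^j(x_{\pi(v)})$ for some $j$, and $\theta n+k_v+j\in P_{\tau(\pi(v))}$ for almost all $n\in P_{\tau(v)}$. By $(*)$, $\theta=1$ and $k_v+j=0$. So $P_{\tau(v)}$ meets $P_{\tau(\pi(v))}$, and the two types are equal.\eoc

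Now let $a$ be a node. By (ii), $\bar h(x_v)(k_a)=\pi(a)$ for almost all children $v$ of $a$ in $V_S$. For such a $v$, the claim shows that $\pi(a)$ is either $\pi(v)$ or $p\big(\pi(v)\big)$. The first case is impossible, since $\pi$ preserves types and $\tau(a)\neq\tau(v)$. Thus $\pi$ satisfies Lemma \ref{trees} (3).\eop

\pfof{Theorem \ref{mainrank} (b)} The map $S\mapsto X_S$ is Borel. So, by Theorem \ref{LR} (a) and Lemmas \ref{code} and \ref{key}, it is enough to choose the parameters.\smallskip

- For $k=\infty$, $M$ is a singleton and $W$ is empty. The only fixed point $\star^\Z$ is not isolated, and Lemma \ref{orb} (b) applies.\smallskip

- For $k=2$, $\iota$ exchanges the two points of $M:=2$, and $W$ is empty. The second coordinate is a continuous 2-coloring.\smallskip

- For $k=3$, we add to the previous example a triangle $(W,H)$, induced by a cyclic permutation.\smallskip

\noindent These spaces are countable of rank three. To get Cantor spaces, we multiply $M$ and $W$ by $2^\omega$, on which we act by the identity. This does not change the chromatic numbers. Finally, an equivariant continuous injection is a witness for $\emb$. So Lemma \ref{key} shows that the same maps reduce $\leq_{\max}$ to equivariant embeddability.\eop

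\subsection{Closed graphs and countable graphs}

\pfof{Theorem \ref{mainrank} (a)} For graphs on $2^\omega$, we apply Lemma \ref{key} with $M:=2\times 2^\omega$, where $\iota$ changes the first coordinate. We take $W:=k\times 2^\omega$, with a complete graph on each set $k\times\{\alpha\}$. Then $\Gamma_S$ is a closed graph on a Cantor space, with continuous chromatic number $k$.

For rank two, let $R$ be a connected acyclic graph on $\omega$, and $\varepsilon_R(n)$ be the parity of the distance from $0$ to $n$. In the space $(\omega+1)\times 2$, we set $t_R(n):=\big(2n,\varepsilon_R(n)\big)$ and $\ell_\varepsilon:=(\omega,\varepsilon)$. We join\smallskip

- $t_R(m)$ to $t_R(n)$ if $(m,n)\in R$,

- $t_R(n)$ to $\ell_{1-\varepsilon_R(n)}$ for each $n$,

- $\ell_0$ to $\ell_1$.\smallskip

\noindent The last two kinds of edges make this graph closed, and the second coordinate is a continuous 2-coloring. We add a disjoint complete graph on $k$ isolated points, and call the result $\Delta_R$. It is a Borel function of $R$.

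Let $\pi$ embed $R$ into $\tilde R$. By connectedness, there is $\delta\in 2$ with $\varepsilon_{\tilde R}\circ\pi=\varepsilon_R+\delta$ modulo $2$. We send $t_R(n)$ to $t_{\tilde R}\big(\pi(n)\big)$, $\ell_\varepsilon$ to $\ell_{\varepsilon+\delta}$, and any other point $(m,\varepsilon)$ to $(2m+1,\varepsilon+\delta)$. We fix the complete graph pointwise. This witnesses $\Delta_R\emb\Delta_{\tilde R}$.

Conversely, a witness $h$ sends limit points to limit points, so it permutes $\{\ell_0,\ell_1\}$. It therefore sends the other neighbors of these two points, which are the $t_R(n)$'s, among the $t_{\tilde R}(n)$'s. This gives an injective homomorphism from $R$ into $\tilde R$. It is an embedding, because $R$ is connected and $\tilde R$ is acyclic. We conclude with Theorem \ref{LR} (b).\eop

\pfof{Theorem \ref{maincomplete}} The quasi-orders are analytic by Theorem 6.1 in [dR-L-Z]. For $\mathfrak{C}_\kappa$, we apply Theorem \ref{mainrank} (a) with $k:=\kappa+2$. For $\mathfrak{H}_\kappa$, we apply Theorem \ref{mainrank} (b) with $k:=\infty$.

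For $\mathfrak{D}_\kappa$, note that all the $X_S$'s are contained in the countable MC space associated with the full tree. As $D$ is homeomorphic to $\mathbb{Q}$, we may view this space as a subspace of $D$. Let $G_S\subseteq D^2$ be the graph induced by $\sigma$ on $X_S$. It is a Borel function of $S$, and it belongs to $\mathfrak{D}_\kappa$ by Lemma \ref{orb} (b).

By the Ryll-Nardzewski theorem (see Corollary 2 in [Kn-Re]), any homeomorphism between two closed nowhere dense subsets of $2^\omega$ extends to a homeomorphism of $2^\omega$. Countable compact sets are nowhere dense. So $(X_S,G_S)\emb(X_T,G_T)$ implies $(2^\omega,G_S)\emb(2^\omega,G_T)$. Conversely, a witness for the latter relation sends $X_S=\overline{\proj[G_S]}$ into $X_T=\overline{\proj[G_T]}$. By Lemma \ref{key}, $S\mapsto G_S$ reduces $\leq_{\max}$ to $\emb$.\eop

\subsection{Homeomorphisms of rank at most two}

\pfof{Theorem \ref{mainrank} (c)} There are countably many finite graphs up to isomorphism, and each isomorphism class is Borel in the codes. This gives the first assertion.

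The codes $(K,f)$ with $K''=\emptyset$ form a Borel set. By the Lusin-Novikov theorem (see 18.10 in [K]), the points of such a $K$ can be enumerated in a Borel way. Let $(X,G_f)$ and $(Y,G_g)$ be given by two such codes. The case where $Y$ is finite is clear, so we assume that the finite set $Y'$ is not empty. Let $r(y)$ be the lexicographically first point of $Y'$ at minimal distance from $y\in Y$. Then $r:Y\rightarrow Y'$ is a continuous retraction.

An injection $h:X\rightarrow Y$ is continuous if and only if $h[X']\subseteq Y'$ and $r\circ h$ is continuous. Indeed, assume these two conditions, and let $(x_n)$ be an injective sequence converging to $x$. Then $\big(h(x_n)\big)$ is injective and eventually lies in the compact set $r^{-1}\big(\{h(x)\}\big)$, whose only limit point is $h(x)$. The other implication is clear.

No edge joins $X'$ to $X\setminus X'$. So $(X,G_f)\emb(Y,G_g)$ holds exactly when there is a continuous map $c:X\rightarrow Y'$ with the following properties:\smallskip

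- the restriction of $c$ to $X'$ is an injective homomorphism,

- there is an injective homomorphism $h$ from $A:=X\setminus X'$ into $B:=Y\setminus c[X']$ with $r\circ h=c$ on $A$.\smallskip

\noindent There are countably many maps $c$, and they can be enumerated in a Borel way. So it is enough to see that the second property is Borel for a given $c$.

We regard $A$ and $B$ as countable graphs of degree at most two, labeled by $c$ and $r$ respectively. Until the end of the proof, an embedding is an injective homomorphism preserving the labels. A connected component is {\bf large} if it is a cycle or a two-sided infinite path. The other components of $A$ have at most two points, and we call them {\bf small}. An embedding sends a large component isomorphically onto a component of $B$.

For each isomorphism type $t$ of labeled large components, let $n_t,m_t\leq\omega$ be the numbers of components of type $t$ in $A$ and $B$. Assume that $n_t\leq m_t$ for each $t$, which is necessary for an embedding to exist. We remove from $B$, for each $t$, a family of $n_t$ components of type $t$. We take the first ones if $m_t$ is finite, and the first ones of even index otherwise. Let $B_0$ be what remains.\medskip

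\noindent{\bf Claim.} {\it $A$ embeds into $B$ if and only if each finite union of small components of $A$ embeds into $B_0$.}\medskip

Indeed, let $h$ embed $A$ into $B$. The complement of the image of the large components has, in each type, at most as many components as $B_0$. So it embeds into $B_0$, which proves one implication.

Conversely, we send the large components of $A$ onto the removed ones. There are finitely many types of small components. We first embed into $B_0$ the finite union of those whose type occurs finitely often in $A$. Each other type has arbitrarily many disjoint copies in $B_0$, and thus a copy avoiding any given finite set. So we can embed the remaining components one at a time.\eoc

An isomorphism between two large components is determined by the image of one oriented edge. Therefore the inequalities $n_t\leq m_t$, the definition of $B_0$ and the condition in the claim only involve quantifiers over countable sets enumerated in a Borel way. Thus $\emb$ is Borel on our set of codes.\eop

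\noindent{\bf Question.} For subshifts and for countable spaces, Theorem \ref{mainchoice} only gives a lower bound on the Borel cardinality of the antichain bases. What is this Borel cardinality\smallskip

\noindent (1) for $\mathcal{S}_\kappa$, when $\kappa\geq 2$?\smallskip

\noindent (2) for the elements of $\mathcal{H}_2$ on a countable space of rank at most $\xi$, when $\xi\geq 3$?

\section{References}

\noindent [Ca-G]\ \ R. Camerlo and S. Gao, The completeness of the isomorphism relation for countable Boolean algebras, {\it Trans. Amer. Math. Soc.} 353 (2001), 491-518

\noindent [C-P-V]\ \ R. Carroy, Y. Pequignot and Z. Vidny\'anszky, Embeddability on functions: order and chaos, arXiv:1802.08341

\noindent [Da-Den-S-W-Y]\ \ X. Dai, W. Deng, Y. Shi, T. Wu and Y. Yang, The Borel complexity of conjugacy for Cantor minimal systems, arXiv:2609.12031

\noindent [De-GR-Ka-Kun-Kw]\ \ K. Deka, F. Garc\'ia-Ramos, K. Kasprzak, P. Kunde and D. Kwietniak, The conjugacy and flip conjugacy problem for Cantor minimal systems, arXiv:2609.14656

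\noindent [Di]\ \ G. A. Dirac, A property of 4-chromatic graphs and some remarks on critical graphs, {\it J. London Math. Soc.} 27 (1952), 85-92

\noindent [dR-L-Z]\ \ N. de Rancourt, D. Lecomte and M. Zelen\'y, Continuous colorings on compact spaces, arXiv:2509.18680

\noindent [F-S]\ \ H. Friedman and L. Stanley, A Borel reducibility theory for classes of countable structures, {\it J. Symbolic Logic} 54 (1989), 894-914

\noindent [G]\ \ S. Gao, {\it Invariant Descriptive Set Theory}, Taylor and Francis, 2009

\noindent [Hj]\ \ G. Hjorth, {\it Classification and Orbit Equivalence Relations}, Amer. Math. Soc., 2000

\noindent [K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer-Verlag, 1995

\noindent [K-Lo]\ \ A. S. Kechris and A. Louveau, The classification of hypersmooth Borel equivalence relations, {\it J. Amer. Math. Soc.} 10 (1997), 215-242

\noindent [Kn-Re]\ \ B. Knaster and M. Reichbach, Notion d'homog\'en\'eit\'e et prolongements des hom\'eomorphies, {\it Fund. Math.} 40 (1953), 180-193

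\noindent [L]\ \ D. Lecomte, Continuous 2-colorings and topological dynamics, {\it Dissertationes Math.} 586 (2023), 1-92

\noindent [Lo-R]\ \ A. Louveau and C. Rosendal, Complete analytic equivalence relations, {\it Trans. Amer. Math. Soc.} 357 (2005), 4839-4866

\end{document}
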